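\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\pkl}{\mathcal P_\kappa\lambda}
\DeclareMathOperator{\dom}{dom}

\title[The tightness of $G_\delta$-modifications]{The exact ZFC bound for the tightness of $G_\delta$-modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the supremum of $t(X_\delta)$ over countably tight normal spaces $X$ is the least $\om_1$-strongly compact cardinal, and that there is no bound if no such cardinal exists. The same holds for the tightness of products of two countably tight spaces. In contrast, it is consistent, relative to an $\om_1$-strongly compact cardinal, that $t(X_\delta)\le 2^\om$ and $t(X\times Y)\le 2^\om$ for all sequential spaces $X$ and $Y$. These results answer questions of Usuba. The main tool is an extension of the Gitik--Shelah theorem on $\aleph_0$-dense ideals.
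\end{abstract}

\maketitle

\section{Introduction}

The \emph{tightness} $t(X)$ of a space $X$ is the least infinite cardinal $\mu$ such that whenever $p\in\overline A$, there is $B\subseteq A$ with $|B|\le\mu$ and $p\in\overline B$. The \emph{$G_\delta$-modification} $X_\delta$ is $X$ with the topology generated by its $G_\delta$-sets. For infinite cardinals $\mu<\ka$, the cardinal $\ka$ is \emph{$\mu^+$-strongly compact} if every $\ka$-complete filter, on any set, extends to a $\mu^+$-complete ultrafilter \cite{BM1,BM2}.

\subsection*{Previous results}
Bella and Spadaro \cite{BS} asked whether $t(X_\delta)\le 2^{t(X)}$ for Hausdorff spaces. Dow, Juh\'asz, Soukup, Szentmikl\'ossy and Weiss \cite{DJSSW} proved this for regular Lindel\"of spaces. They also obtained Fr\'echet--Urysohn counterexamples from non-reflecting stationary sets, and an upper bound from a strongly compact cardinal. Usuba \cite{U1} then proved the following.

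\begin{itemize}
\item In ZFC, there is a normal countably tight $T_1$ space with $t(X_\delta)\ge(2^\om)^+$.
\item The least $\om_1$-strongly compact cardinal bounds $t(X_\delta)$ for countably tight $X$. This bound is exact \emph{if there is no weakly Mahlo cardinal below $2^\om$}.
\end{itemize}

He asked whether the bound is exact in ZFC, and whether ZFC gives a Fr\'echet--Urysohn space with $t(X_\delta)>2^\om$. Chen-Mertens and Szeptycki \cite{CS} gave a partial answer to the second question: the P-ideal dichotomy implies $t(X_\delta)\le\om_1$ for Fr\'echet--Urysohn spaces with the additional property $\alpha_1$.

In \cite{U2}, Usuba showed that the least $\om_1$-strongly compact cardinal also bounds $t(X\times Y)$ for countably tight $X$ and $Y$, and that this bound is exact \emph{after adding a Cohen real}. He asked whether it is exact in ZFC, both for countably tight and for Fr\'echet--Urysohn spaces.

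\subsection*{New results}
We answer the questions just stated. For countably tight spaces the answers are positive, and the proof works for every value of the tightness.

\begin{mainthm}[ZFC]\label{A}
For infinite cardinals $\mu<\ka$ the following are equivalent.
\begin{enumerate}
\item $\ka$ is $\mu^+$-strongly compact.
\item $t(X_\delta)\le\ka$ for every space $X$ with $t(X)\le\mu$.
\item $t(X\times Y)\le\ka$ for all spaces $X,Y$ with $t(X),t(Y)\le\mu$.
\end{enumerate}
If \textup{(1)} fails, there is a $T_1$ space $X$ with exactly one non-isolated point such that $t(X)\le\mu$, $t(X_\delta)>\ka$ and $t(X^2)>\ka$.
\end{mainthm}

A $T_1$ space with one non-isolated point is zero-dimensional and hereditarily paracompact, hence normal. The implications from (1) use the arguments of \cite{DJSSW,U1,U2}. The converses are new.

\begin{maincor}[ZFC]\label{B}
Let $X$ range over the normal countably tight $T_1$ spaces. If $\ka_0$ is the least $\om_1$-strongly compact cardinal, then
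\[
\max_X t(X_\delta)=\max_X t(X^2)=\ka_0 .
\]
If there is no $\om_1$-strongly compact cardinal, then $t(X_\delta)$ and $t(X^2)$ take arbitrarily large values.
\end{maincor}

Thus $(2^\om)^+$ in Usuba's ZFC theorem can be replaced by any cardinal that his upper bound does not rule out. This includes every cardinal with no measurable cardinal below it.

For Fr\'echet--Urysohn spaces the answers are negative. Recall that a space is \emph{sequential} if every sequentially closed set is closed. Every Fr\'echet--Urysohn space is sequential.

\begin{mainthm}\label{C}
Let $\ka$ be $\om_1$-strongly compact. After adding any number of random reals, $t(X_\delta)\le\ka$ and $t(X\times Y)\le\ka$ for all sequential spaces $X,Y$.

Consequently, if ZFC is consistent with an $\om_1$-strongly compact cardinal, then it is consistent with the conjunction of the following.
\begin{enumerate}
\item $t(X_\delta)\le2^\om$ and $t(X\times Y)\le 2^\om$ for all sequential spaces $X,Y$.
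\item $t(X_\delta)$ and $t(X^2)$ take arbitrarily large values on normal countably tight $T_1$ spaces.
\end{enumerate}
\end{mainthm}

\subsection*{Method}
As in \cite{U1}, our spaces consist of functions associated with a filter that has no sufficiently complete ultrafilter extension. Usuba uses a space $C_p(K)$, and he needs his hypothesis to exclude $\sigma$-complete filters that are intersections of countably many $\sigma$-incomplete ultrafilters. We use a different topology, whose tightness is small by definition. The problem then becomes one of finding disjoint transversals for countably many families of sets (Theorem~\ref{partition}). This is a version, for finite tuples, of the disjoint refinement arguments used for Ulam's problem; see \cite{Taylor,GS}. It rests on Theorem~\ref{key}, which extends a theorem of Gitik and Shelah.

\section{Preliminaries}

Throughout, $\mu$ is an infinite cardinal. Filters and $\sigma$-ideals are proper. For an ideal $I$ on $Z$, members of $I$ are \emph{null}, the other subsets of $Z$ are \emph{positive}, $I^+$ is the family of positive sets, and $I^*$ is the dual filter. For a filter, ``null'' and ``positive'' refer to the dual ideal.

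An ideal $I$ is \emph{nowhere prime} if every positive set splits into two disjoint positive sets. If a positive set $P$ does not split, then $\{E: P\setminus E\in I\}$ is an ultrafilter that extends $I^*$ and is at least as complete as $I$.

Let $\pkl=\{w\subseteq\la:|w|<\ka\}$. An ultrafilter on $\pkl$ is \emph{fine} if it contains $\{w:\alpha\in w\}$ for every $\alpha<\la$. We use two published results.

\begin{fact}[Bagaria--Magidor \cite{BM1,BM2}; see also \cite{U2}]\label{BM}
If $\ka$ is $\mu^+$-strongly compact, then there is a measurable cardinal $\le\ka$, and for every $\la\ge\ka$ there is a $\mu^+$-complete fine ultrafilter on $\pkl$. The least $\mu^+$-strongly compact cardinal, if it exists, is a limit cardinal.
\end{fact}

\begin{fact}[Gitik--Shelah \cite{GS}]\label{GS}
No nowhere prime $\sigma$-ideal is $\aleph_0$-dense. That is, if $J$ is a nowhere prime $\sigma$-ideal on a set and $\cC\subseteq J^+$ is countable, then there is $E\in J^+$ such that $C\setminus E\in J^+$ for all $C\in\cC$.
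\end{fact}

Call a family $\cG$ of subsets of $Z$ \emph{$\mu$-pierced} if for every subfamily of size at most $\mu$, some finite set meets every member of that subfamily. For a filter $F$ on $Z$, put
\[
\cG^F=\{E\subseteq Z:\text{for every $L\in F$, some member of $\cG$ is a subset of }E\cap L\}.
\]
If $\cG$ is $\mu$-pierced, so is $\cG^F$. If $E\in\cG^F$ and $L\in F$, then $E\cap L\in\cG^F$.

\begin{lemma}\label{tuples}
Let $F$ be a $\mu^+$-complete filter on $Z$, and let $\cG$ be $\mu$-pierced. There are an integer $k\ge1$ and a $\mu^+$-complete filter $H$ on $Z^k$ such that
\begin{enumerate}
\item[(a)] $L^k\in H$ for every $L\in F$;
\item[(b)] $(Z\setminus E)^k$ is $H$-null for every $E\in\cG^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $k\ge1$ such that for every subfamily of $\cG^F$ of size at most $\mu$, some set of size at most $k$ meets all its members. Otherwise, the union of one counterexample for each $k$ would show that $\cG^F$ is not $\mu$-pierced.

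It suffices to show that any at most $\mu$ sets of the forms $L^k$ $(L\in F)$ and $Z^k\setminus(Z\setminus E)^k$ $(E\in\cG^F)$ have a common point. Let $L_0\in F$ be the intersection of the sets $L$ involved. Some set of size at most $k$ meets $E\cap L_0$ for every $E$ involved. Intersect this set with $L_0$ and list it as a $k$-tuple, padding with elements of $L_0$ if necessary. This tuple is a common point.
\end{proof}

\section{An extension of the Gitik--Shelah theorem}

\begin{thm}\label{key}
If $I$ is a nowhere prime $\sigma$-ideal on a set $Z$, then $I^+$ is not covered by countably many $\om$-pierced families.
\end{thm}

This contains Fact~\ref{GS}: if $\{C_n:n<\om\}$ were dense in $I^+$, the families $\{E:C_n\setminus E\in I\}$ would be $\om$-pierced and would cover $I^+$. We use Fact~\ref{GS} in Step 3 of the proof.

\begin{proof}
Suppose that $I^+\subseteq\bigcup_{n<\om}\cG_n$, where each $\cG_n$ is $\om$-pierced. An $\om$-pierced family has no infinite pairwise disjoint subfamily. Hence
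\begin{equation}\label{ccc}
\text{every pairwise disjoint family of positive sets is countable.}
\end{equation}

\medskip\noindent\textbf{Step 1: reduction to a normal ideal.}
This step follows classical arguments of Tarski and Solovay; see \cite{Solovay}.

Define $Z_s$ for $s\in2^{<\om_1}$ as follows. Start with $Z_\emptyset=Z$ and take intersections at limit levels. Partition $Z_s$ into $Z_{s^\frown0}$ and $Z_{s^\frown1}$, making both parts positive if $Z_s$ is positive, and allowing empty parts otherwise. Each $z\in Z$ determines a branch of length $\om_1$. If every set along this branch were positive, the parts split off from it would contradict \eqref{ccc}. So $Z$ is the union of the null sets $Z_s$, of which there are at most $2^\om$.

Let $\rho$ be the least size of a family of null sets with positive union. Then $\om<\rho\le2^\om$, and $I$ is $\rho$-complete. Call a function $h:P\to\rho$ \emph{spread} if $P$ is positive and every fibre of $h$ is null. Spread functions exist by the choice of $\rho$.

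We claim that some spread $h$ is \emph{minimal}, meaning that there is no spread $g$ with $\dom g\subseteq\dom h$ and $g<h$ everywhere on $\dom g$. Suppose not, and let $h$ be spread. Take a maximal family of such functions $g$ with pairwise disjoint domains. It is countable by \eqref{ccc}. Its domains cover $\dom h$ up to a null set, since the restriction of $h$ to a positive remainder would be spread and not minimal. The union of the family is therefore a spread function $h'<h$ with $\dom h\setminus\dom h'$ null. Iterate this $\om$ times. The resulting domains have a common point, at which we obtain an infinite decreasing sequence of ordinals. This proves the claim.

Fix a minimal $h$, and let
\[
J=\{E\subseteq\rho:h^{-1}[E]\in I\}.
\]
This is a proper $\rho$-complete ideal that contains the singletons and satisfies \eqref{ccc}. It is nowhere prime, since $\rho\le2^\om$ carries no nonprincipal $\sigma$-complete ultrafilter. It is also \emph{normal}: every regressive function $g$ on a $J$-positive set has a $J$-positive fibre, because otherwise $g\circ h$ would contradict the minimality of $h$.

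The families $\cC_n=\{E\subseteq\rho:h^{-1}[E]\in\cG_n\}$ cover $J^+$. They are $\om$-pierced, as one sees by taking images of finite sets under $h$. Put $\cD_n=(\cC_n)^{J^*}$. Each $\cD_n$ is $\om$-pierced and is closed under intersection with members of $J^*$.

The $\cD_n$ also cover $J^+$. Indeed, suppose that $E\in J^+$ and that $L_n\in J^*$ witnesses $E\notin\cD_n$ for each $n$. Then the positive set $E\cap\bigcap_nL_n$ belongs to no $\cC_n$, a contradiction.

\medskip\noindent\textbf{Step 2: countable elementary submodels.}
Apply Lemma~\ref{tuples} to $J^*$ and $\cC_n$, with $\mu=\om$, to obtain $\sigma$-complete filters $H_n$ on $\rho^{k_n}$. Fix a sufficiently large regular $\theta$. Call $N$ \emph{suitable} if it is a countable elementary submodel of $H(\theta)$ containing $\rho$, $J$ and $\langle k_n,H_n:n<\om\rangle$.

\begin{claim}
Let $N$ be suitable and let $B\in J^+$, not necessarily in $N$. There is $C\in N\cap J^+$ such that every $C'\in N\cap J^+$ with $C'\subseteq C$ meets $B$.
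\end{claim}

Suppose not. Fix $n$ with $B\in\cD_n$, and write $k=k_n$ and $H=H_n$. We construct $H$-positive sets $\rho^k=T_0\supseteq T_1\supseteq\dots\supseteq T_k$, all in $N$, such that $s(i)\notin B$ for every $i<k$ and $s\in T_{i+1}$.

Given $T_i$, let
\[
K=\{E\subseteq\rho:\{s\in T_i:s(i)\in E\}\text{ is $H$-null}\}.
\]
This is a proper $\sigma$-ideal and belongs to $N$. It includes $J$ by Lemma~\ref{tuples}(a). By elementarity, choose in $N$ a maximal pairwise disjoint family $\mathcal A\subseteq K\setminus J$. It is countable by \eqref{ccc}. Hence $C=\rho\setminus\bigcup\mathcal A$ is not in $K$, and so $C\in N\cap J^+$. By maximality, no $J$-positive subset of $C$ is in $K$.

Since the Claim is assumed to fail, there is $C'\in N\cap J^+$ with $C'\subseteq C$ and $C'\cap B=\emptyset$. Then $C'\notin K$, so $T_{i+1}=\{s\in T_i:s(i)\in C'\}$ is as required.

Finally, $T_k$ is an $H$-positive subset of $(\rho\setminus B)^k$. This contradicts Lemma~\ref{tuples}(b) and proves the Claim.

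\medskip\noindent\textbf{Step 3: a sequence all of whose infinite intersections are null.}
Using Fact~\ref{GS}, recursively choose suitable models $N_\xi$ and sets $E_\xi\in J^+$, for $\xi<\om_1$, such that
\begin{itemize}
\item $N_\eta\cup\{E_\eta\}\subseteq N_\xi$ whenever $\eta<\xi$;
\item $C\setminus E_\xi\in J^+$ for every $C\in N_\xi\cap J^+$.
\end{itemize}
There are $n<\om$ and $\xi_0<\xi_1<\cdots$ such that the sets $B_l=E_{\xi_l}$ $(l<\om)$ all belong to $\cD_n$. We show that
\begin{equation}\label{null}
\bigcap_{l\in x}B_l\in J\qquad\text{for every infinite }x\subseteq\om.
\end{equation}

Suppose that $B=\bigcap_{l\in x}B_l$ is positive. The model $N=\bigcup_{l<\om}N_{\xi_l}$ is suitable and contains each $B_l$ as an element. Let $C\in N\cap J^+$ be given by the Claim. Since $x$ is infinite, $C\in N_{\xi_l}$ for some $l\in x$. Then $C\setminus B_l$ belongs to $N\cap J^+$ and is disjoint from $B$. This contradicts the choice of $C$, and proves \eqref{null}.

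\medskip\noindent\textbf{Step 4: the contradiction.}
For finite $a\subseteq\rho$ let
\[
x_a=\{l<\om:a\cap B_l=\emptyset\}.
\]
If $x_a$ is infinite, let $R_a$ be the set of $\alpha<\rho$ that belong to $B_l$ for all but finitely many $l\in x_a$. Otherwise let $R_a=\emptyset$. By \eqref{null} and $\sigma$-completeness, $R_a\in J$. Put
\[
L=\{\alpha<\rho:\alpha\notin R_a\text{ for every finite }a\subseteq\alpha\}.
\]

We check that $L\in J^*$. For $\beta<\rho$, the set $R^\beta=\bigcup\{R_a:a\subseteq\beta+1\text{ finite}\}$ is null by $\rho$-completeness. Every nonzero $\alpha\notin L$ belongs to $R^\beta$ for some $\beta<\alpha$. Choosing such a $\beta$ gives a regressive function with null fibres. By normality, $\rho\setminus L$ is null.

Next, $x_a$ is infinite for every finite $a\subseteq L$. This follows by induction on $|a|$, starting from $x_\emptyset=\om$. For the inductive step let $\alpha=\max a$ and $b=a\setminus\{\alpha\}$. Then $x_b$ is infinite and $\alpha\notin R_b$. So $\alpha\notin B_l$ for infinitely many $l\in x_b$, and all these $l$ lie in $x_a$.

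Hence no finite set meets all the sets $B_l\cap L$ $(l<\om)$. But these sets belong to the $\om$-pierced family $\cD_n$, a contradiction.
\end{proof}

\section{Disjoint transversals}

\begin{thm}\label{partition}
Let $F$ be a $\mu^+$-complete filter on $Z$ that does not extend to a $\mu^+$-complete ultrafilter. Let $\cG_n$ $(n<\om)$ be $\mu$-pierced families of subsets of $Z$. Then there are $L\in F$ and pairwise disjoint $F$-positive sets $E_n\subseteq L$ such that, for every $n$, no member of $\cG_n$ is a subset of $L\setminus E_n$.
\end{thm}

\begin{proof}
Let $k_n$ and $H_n$ be given by Lemma~\ref{tuples} for $F$ and $\cG_n$.

\begin{claim}
Let $r<\om$ and $i<k_r$. For each $n\ge r$, let $T_n\subseteq Z^{k_n}$ be $H_n$-positive. Then there is $P\subseteq Z$ such that $\{s\in T_r:s(i)\in P\}$ is $H_r$-positive and $T_n\cap(Z\setminus P)^{k_n}$ is $H_n$-positive for every $n>r$.
\end{claim}

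To prove this, let
\[
I=\{P\subseteq Z:\{s\in T_r:s(i)\in P\}\text{ is $H_r$-null}\}.
\]
This is a proper $\mu^+$-complete ideal, and $F\subseteq I^*$ by Lemma~\ref{tuples}(a). By the hypothesis on $F$, the ideal $I$ is nowhere prime. For $n>r$ let
\[
\cD_n=\{P\subseteq Z:T_n\cap(Z\setminus P)^{k_n}\text{ is $H_n$-null}\}.
\]
Given $P_l\in\cD_n$ $(l<\om)$, the $\sigma$-completeness of $H_n$ gives a tuple $s\in T_n$ outside all the sets $(Z\setminus P_l)^{k_n}$. The range of $s$ is finite and meets every $P_l$. So $\cD_n$ is $\om$-pierced. By Theorem~\ref{key}, some $P\in I^+$ belongs to no $\cD_n$. This proves the Claim.

Start with $T_n=Z^{k_n}$ for all $n$, and proceed in stages $r=0,1,2,\dots$. At stage $r$, apply the Claim successively for $i=0,\dots,k_r-1$. After each application, with resulting set $P_{r,i}$, replace $T_r$ by $\{s\in T_r:s(i)\in P_{r,i}\}$, and replace each $T_n$ with $n>r$ by $T_n\cap(Z\setminus P_{r,i})^{k_n}$.

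The set $T_n$ changes only during the stages $r\le n$, hence only finitely often. Its final value is therefore $H_n$-positive. Put
\[
Q_r=\bigcup_{i<k_r}P_{r,i},\qquad E_n=Q_n\setminus\bigcup_{r<n}Q_r .
\]
The sets $E_n$ are pairwise disjoint. The final value of $T_n$ is a subset of $(E_n)^{k_n}$, so $(E_n)^{k_n}$ is $H_n$-positive.

By Lemma~\ref{tuples}(a), $E_n$ is $F$-positive. By Lemma~\ref{tuples}(b), $Z\setminus E_n\notin(\cG_n)^F$. So there is $L_n\in F$ such that no member of $\cG_n$ is a subset of $L_n\setminus E_n$. Let $L=\bigcap_nL_n$, and replace each $E_n$ by $E_n\cap L$.
\end{proof}

\section{The spaces}

Let $\cJ$ be a family of subsets of a set $S$ that contains the finite sets and is closed under subsets and finite unions. Let $X(\cJ)=S\cup\{\infty\}$, where the points of $S$ are isolated and the neighbourhoods of $\infty$ are the complements of members of $\cJ$. This is a $T_1$ space. The following are immediate from the definitions.

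\begin{itemize}
\item For $A\subseteq S$, we have $\infty\in\overline A$ if and only if $A\notin\cJ$.
\item $t(X(\cJ))\le\mu$ if every $A\notin\cJ$ has a subset of size at most $\mu$ that is not in $\cJ$.
\item For $A\subseteq S$, the point $\infty$ is in the closure of $A$ in $X(\cJ)_\delta$ if and only if $A$ is not a countable union of members of $\cJ$.
\end{itemize}

\begin{thm}\label{spaces}
Let $\la>\mu$ be a cardinal, and let $F$ be a $\la$-complete filter on $Z$ that does not extend to a $\mu^+$-complete ultrafilter. Then there is a $T_1$ space $X$ with exactly one non-isolated point such that
\[
|X|\le2^{|Z|},\qquad t(X)\le\mu,\qquad t(X_\delta)\ge\la,\qquad t(X^2)\ge\la .
\]
\end{thm}

\begin{proof}
The set $Z$ is infinite, since otherwise $F$ would extend to a principal ultrafilter.

\medskip\noindent\textbf{The $G_\delta$-modification.}
Let $S$ be the set of all functions $f:L\to\om$ with $L\in F$. Write
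\[
[f\le m]=\{z\in\dom f:f(z)\le m\}.
\]
Let $\cJ$ consist of the sets $A\subseteq S$ such that, for some $m<\om$, the family $\{[f\le m]:f\in A\}$ is $\mu$-pierced. The sets $[f\le m]$ increase with $m$ and are eventually nonempty. Hence $\cJ$ contains the finite sets and is closed under subsets and finite unions.

Suppose that $A\notin\cJ$. For each $m$ choose $B_m\subseteq A$ of size at most $\mu$ such that no finite set meets all the sets $[f\le m]$, $f\in B_m$. Then $\bigcup_mB_m\notin\cJ$. So $t(X(\cJ))\le\mu$.

Let $B\subseteq S$ have size less than $\la$. By $\la$-completeness, some $z$ lies in the domain of every $f\in B$. For each $m$, the set $\{f\in B:f(z)\le m\}$ belongs to $\cJ$, as witnessed by $m$ and $\{z\}$. So $B$ is a countable union of members of $\cJ$.

On the other hand, $S$ is not such a union. Let $A_n\in\cJ$ $(n<\om)$, with witnesses $m_n$. Apply Theorem~\ref{partition} to the families
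\[
\cG_n=\{[f\le m_n]:f\in A_n\}
\]
to obtain $L$ and the sets $E_n$. Define $g:L\to\om$ to be $m_n+1$ on $E_n$ for each $n$, and $0$ elsewhere. Then $g\in S$, and $[g\le m_n]\subseteq L\setminus E_n$ for every $n$. Hence $g$ belongs to no $A_n$.

Thus, in $X(\cJ)_\delta$, the point $\infty$ is in the closure of $S$, but not in the closure of any subset of $S$ of size less than $\la$. So $t(X(\cJ)_\delta)\ge\la$.

\medskip\noindent\textbf{The product.}
Let $S'$ be the set of all surjections $f:L\to\{0,1\}$ with $L\in F$. For $i<2$, let $\cJ_i$ consist of the sets $A\subseteq S'$ such that $\{f^{-1}\{i\}:f\in A\}$ is $\mu$-pierced. Each $\cJ_i$ contains the finite sets and is closed under subsets and finite unions. By the definition of ``$\mu$-pierced'', $t(X(\cJ_i))\le\mu$.

For $A\subseteq S'$ let $\Delta_A=\{(f,f):f\in A\}\subseteq X(\cJ_0)\times X(\cJ_1)$. Then $(\infty,\infty)\notin\overline{\Delta_A}$ if and only if $A\subseteq A_0\cup A_1$ for some $A_0\in\cJ_0$ and $A_1\in\cJ_1$. If $|A|<\la$, choose $z$ in the domain of every $f\in A$. The sets $A_i=\{f\in A:f(z)=i\}$ then give such a cover.

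The set $S'$ has no such cover. Given $A_i\in\cJ_i$, apply Theorem~\ref{partition} with $\cG_i=\{f^{-1}\{i\}:f\in A_i\}$ for $i<2$, and $\cG_n=\emptyset$ for $n\ge2$. Define $g:L\to\{0,1\}$ to be $1$ exactly on $E_0$. Since $E_0$ and $E_1$ are nonempty and disjoint, $g\in S'$. Moreover,
\[
g^{-1}\{0\}=L\setminus E_0,\qquad g^{-1}\{1\}=E_0\subseteq L\setminus E_1 .
\]
So $g\notin A_0\cup A_1$. It follows that $t(X(\cJ_0)\times X(\cJ_1))\ge\la$.

\medskip
Finally, let $X$ be the quotient of the topological sum of $X(\cJ)$, $X(\cJ_0)$ and $X(\cJ_1)$ obtained by identifying the three points $\infty$. It is a $T_1$ space of size at most $2^{|Z|}$ with one non-isolated point, and $t(X)\le\mu$. The space $X(\cJ)_\delta$ embeds in $X_\delta$, and $X(\cJ_0)\times X(\cJ_1)$ embeds in $X^2$. Since tightness does not increase in subspaces, $X$ is as required.
\end{proof}

For example, let $\la$ be regular and uncountable, with no measurable cardinal $\le\la$. The filter of co-bounded subsets of $\la$ gives a countably tight normal space of size at most $2^\la$ with $t(X_\delta)\ge\la$ and $t(X^2)\ge\la$.

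\section{Upper bounds}

We recast the ultrafilter arguments of \cite{DJSSW,U1,U2} so that they also apply to real-valued measures. Using a measure to combine local choices of neighbourhoods is in the spirit of Nyikos \cite{Nyikos}.

A \emph{measure on $W$} means a countably additive probability measure $m$ defined on all subsets of $W$. For a family $\langle O_w:w\in W\rangle$ of subsets of a space $X$, its \emph{majority set} is
\[
\{x\in X:m(\{w:x\in O_w\})>1/2\}.
\]
Call $X$ \emph{$m$-good} if the majority set of every such family of open sets is open.

\begin{lemma}\label{good}
\begin{enumerate}
\item If $m$ is the two-valued measure of a $\mu^+$-complete ultrafilter and $t(X)\le\mu$, then $X$ is $m$-good.
\item A sequential space is $m$-good for every measure $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the sets $O_w$ be open, and let $C$ be the complement of their majority set.

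(1) Let $x\in\overline C$. Choose $D\subseteq C$ with $|D|\le\mu$ and $x\in\overline D$. By $\mu^+$-completeness, $O_w\cap D=\emptyset$ for almost all $w$. For these $w$ we have $x\notin O_w$. So $x\in C$.

(2) Suppose that $x_l\in C$ and $x_l\to x$. If $x\in O_w$, then $x_l\in O_w$ for all large $l$. By Fatou's lemma,
\[
m(\{w:x\in O_w\})\le\liminf_{l}m(\{w:x_l\in O_w\})\le1/2 .
\]
So $C$ is sequentially closed, and hence closed.
\end{proof}

\begin{prop}\label{upper}
Let $\ka\le\la$ be infinite cardinals, let $W\subseteq\pkl$, and let $m$ be a measure on $W$ such that $m(\{w:\alpha\in w\})=1$ for every $\alpha<\la$. If $X$ and $Y$ are $m$-good spaces of size at most $\la$, then $t(X_\delta)\le\ka$ and $t(X\times Y)\le\ka$.
\end{prop}

\begin{proof}
Enumerate a nonempty subset of $X$, or of $X\times Y$, as $A=\{a_\alpha:\alpha<\la\}$, with repetitions allowed. For $w\in W$ put $A_w=\{a_\alpha:\alpha\in w\}$, so that $|A_w|<\ka$. In each case we show that a point outside the closure of every $A_w$ is outside the closure of $A$.

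Suppose that $A\subseteq X$ and that $p$ is outside the closure in $X_\delta$ of each $A_w$. Choose open neighbourhoods $O_w^0\supseteq O_w^1\supseteq\cdots$ of $p$ in $X$ with $A_w\cap\bigcap_nO_w^n=\emptyset$. The majority set $O^n$ of $\langle O_w^n:w\in W\rangle$ is an open neighbourhood of $p$. For fixed $\alpha$, the sets $\{w:a_\alpha\in O^n_w\}$ decrease with $n$, and their intersection lies in the null set $\{w:\alpha\notin w\}$. Their measures therefore tend to $0$, so $a_\alpha\notin O^n$ for some $n$. Thus $\bigcap_nO^n$ is a $G_\delta$-set that contains $p$ and misses $A$.

Suppose that $A\subseteq X\times Y$ and that $(p,q)\notin\overline{A_w}$ for each $w$. Choose open sets $U_w\ni p$ and $V_w\ni q$ with $(U_w\times V_w)\cap A_w=\emptyset$. Their majority sets $U$ and $V$ are open neighbourhoods of $p$ and $q$. If $a_\alpha=(x,y)$, then $\{w:x\in U_w\}$ and $\{w:y\in V_w\}$ have null intersection, so they cannot both have measure greater than $1/2$. Thus $U\times V$ misses $A$.
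\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Statement (1) implies (2) and (3) by Fact~\ref{BM}, Lemma~\ref{good}(1) and Proposition~\ref{upper}.

Suppose that (1) fails. Every cardinal above a $\mu^+$-strongly compact cardinal is $\mu^+$-strongly compact, and the least one is a limit cardinal. So $\ka^+$ is not $\mu^+$-strongly compact either. Hence some $\ka^+$-complete filter does not extend to a $\mu^+$-complete ultrafilter. Theorem~\ref{spaces}, with $\la=\ka^+$, gives the required space. It refutes both (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Apply Theorem~\ref{A} with $\mu=\om$. It remains only to see that $\ka_0$ is attained. For each uncountable $\ka<\ka_0$ take the space given by Theorem~\ref{A}, and let $X$ be the topological sum of these spaces. It is normal, $T_1$ and countably tight, and $t(X_\delta)=t(X^2)=\ka_0$.
\end{proof}

\section{Sequential spaces in random extensions}

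The next lemma is Solovay's construction of real-valued measures \cite{Solovay}. We recall the proof because we need it for an arbitrary $\sigma$-complete ultrafilter.

\begin{lemma}\label{random}
Let $U$ be a $\sigma$-complete ultrafilter on $W$, and let $G$ be generic for the measure algebra $(\mathbb B,\nu)$ of a probability space. In $V[G]$ there is a measure $m$ on $W$ with $m(L)=1$ for every $L\in U$.
\end{lemma}

\begin{proof}
As usual, identify names for reals in $[0,1]$ with measurable functions into $[0,1]$, modulo null sets. By $\sigma$-completeness, every real-valued function on $W$ is constant on a set in $U$. For a name $\dot E$ for a subset of $W$, and for $b\in\mathbb B$, let $\nu_{\dot E}(b)$ be the value taken on a set in $U$ by the function
\[
w\longmapsto\nu\bigl(b\wedge\|\check w\in\dot E\|\bigr).
\]
By $\sigma$-completeness again, $\nu_{\dot E}$ is countably additive on $\mathbb B$. Also $\nu_{\dot E}\le\nu$. Let $r_{\dot E}$ be its Radon--Nikodym derivative with respect to $\nu$, and define $m(\dot E_G)=(r_{\dot E})_G$.

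If $b$ forces $\dot E=\dot E'$, then $\nu_{\dot E}$ and $\nu_{\dot E'}$ agree below $b$. So $r_{\dot E}=r_{\dot E'}$ almost everywhere on $b$, and $m$ is well defined.

If $b$ forces that $\dot E$ is the disjoint union of the sets $\dot E_n$ $(n<\om)$, then $\sigma$-completeness gives $\nu_{\dot E}=\sum_n\nu_{\dot E_n}$ below $b$. So $r_{\dot E}=\sum_nr_{\dot E_n}$ almost everywhere on $b$, and $m$ is countably additive.

Finally, if $L\in U$ then $\nu_{\check L}=\nu$, so $m(L)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $V[G]$ be an extension by random reals. It has the same cardinals as $V$. Let $X$ and $Y$ be sequential spaces in $V[G]$, and choose a cardinal $\la\ge\ka,|X|,|Y|$.

In $V$, Fact~\ref{BM} gives a $\sigma$-complete fine ultrafilter on $W=(\pkl)^V$. By Lemma~\ref{random}, in $V[G]$ there is a measure $m$ on $W$ with $m(\{w:\alpha\in w\})=1$ for every $\alpha<\la$. Both spaces are $m$-good by Lemma~\ref{good}(2). Proposition~\ref{upper}, applied in $V[G]$, gives $t(X_\delta)\le\ka$ and $t(X\times Y)\le\ka$.

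For the consistency statement, we may assume that there is no inaccessible cardinal above $\ka$. Indeed, if $\iota$ is the least such cardinal, then $\ka$ is still $\om_1$-strongly compact in $V_\iota$, and we work there. Now add $\ka$ random reals. In the extension $2^\om\ge\ka$, so (1) holds. The extension has no inaccessible cardinal $\le\ka$, since $2^\om\ge\ka$. It has none above $\ka$, since such a cardinal would be inaccessible in the ground model. By Fact~\ref{BM} it has no $\om_1$-strongly compact cardinal, and (2) follows from Corollary~\ref{B}.
\end{proof}

Theorem~\ref{C} shows that, granting the consistency of an $\om_1$-strongly compact cardinal, ``countably tight'' cannot be replaced by ``Fr\'echet--Urysohn'' or ``sequential'' in Corollary~\ref{B}, or even in Usuba's ZFC theorem. We do not know whether the spaces in Corollary~\ref{B} can be taken to be Fr\'echet--Urysohn under an additional hypothesis such as CH.

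\begin{thebibliography}{99}

\bibitem{BM1} J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. 366 (2014), 1857--1877.

\bibitem{BM2} J.~Bagaria and M.~Magidor, \emph{On $\om_1$-strongly compact cardinals}, J. Symb. Log. 79 (2014), 266--278.

\bibitem{BS} A.~Bella and S.~Spadaro, \emph{Cardinal invariants for the $G_\delta$ topology}, arXiv:1707.04871.

\bibitem{CS} W.~Chen-Mertens and P.~J.~Szeptycki, \emph{The effect of forcing axioms on the tightness of the $G_\delta$-modification}, arXiv:1910.10629.

\bibitem{DJSSW} A.~Dow, I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy and W.~Weiss, \emph{On the tightness of $G_\delta$-modifications}, arXiv:1805.02228.

\bibitem{GS} M.~Gitik and S.~Shelah, \emph{Forcings with ideals and simple forcing notions}, Israel J. Math. 68 (1989), 129--160.

\bibitem{Nyikos} P.~J.~Nyikos, \emph{A provisional solution to the normal Moore space problem}, Proc. Amer. Math. Soc. 78 (1980), 429--435.

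\bibitem{Solovay} R.~M.~Solovay, \emph{Real-valued measurable cardinals}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 397--428.

\bibitem{Taylor} A.~D.~Taylor, \emph{On saturated sets of ideals and Ulam's problem}, Fund. Math. 109 (1980), 37--53.

\bibitem{U1} T.~Usuba, \emph{A note on the tightness of $G_\delta$-modifications}, arXiv:1904.00322.

\bibitem{U2} T.~Usuba, \emph{A note on $\delta$-strongly compact cardinals}, arXiv:2001.02124.

\end{thebibliography}

\end{document}
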